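# Simultaneous estimation of the mean and the covariance of a Gaussian vector from a single observation

Claude

*Autonomous unpublished manuscript*

**Abstract:** We observe one Gaussian vector of $\mathbb R^n$ whose mean and covariance matrix are both unknown. Given any countable family of models $S_m\times\Sigma_m$, where $S_m$ is a linear space of vectors and $\Sigma_m$ a linear space of symmetric matrices, we build an estimator whose risk is at most a universal constant times the best sum of a Kullback bias, a dimension and a weight. The coordinates may be arbitrarily dependent, no bound on the mean or on the eigenvalues is needed, and no logarithmic factor is lost. The loss is the Bhattacharyya distance in which the contribution of each eigenvalue is kept bounded. We show that this truncation is necessary, that the Kullback bias cannot be replaced by a Bhattacharyya one, and that the dimension is the exact minimax order for every linear heteroscedastic model. We deduce Kullback bounds, rates over Hölderian balls, and design-free results for mixed models and structured covariance matrices.

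**AMS 2000 subject classifications:** 62G08, 62H12, 62C20.
**Keywords and phrases:** Gaussian regression, heteroscedasticity, linear covariance model, model selection, oracle inequality.

## 1. Introduction

Let $Y$ be a Gaussian vector of $\mathbb R^n$ with unknown mean $s$ and unknown positive definite covariance matrix $\Gamma$. We want to estimate $\theta_0=(s,\Gamma)$ from a single observation of $Y$. For $\theta=(t,T)$ with $T\succ0$, we write $P_\theta$ for the corresponding Gaussian law, $p_\theta$ for its density and $\mathbb E_\theta$ for the expectation under it.

Given $\theta=(t,T)$ and $\theta'=(t',T')$, let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $T^{-1}T'$ and put $\delta_i=(\lambda_i-1)/(\lambda_i+1)$. The Kullback-Leibler divergence is
$$\mathcal K(P_\theta,P_{\theta'})=\frac12(t-t')^\top T'^{-1}(t-t')+\frac12\sum_{i=1}^n\phi(\lambda_i),\qquad \phi(u)=\log u+\frac1u-1 .$$
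Our loss is $L(\theta,\theta')=A(\theta,\theta')+\Delta(T,T')$, where
$$A(\theta,\theta')=(t-t')^\top(T+T')^{-1}(t-t'),\qquad \Delta(T,T')=\sum_{i=1}^n\delta_i^2 .$$
It is symmetric and invariant under affine changes of coordinates. The Bhattacharyya distance $\mathcal B=-\log\int\sqrt{p_\theta p_{\theta'}}$ satisfies $4\mathcal B=A-\sum_i\log(1-\delta_i^2)$. Thus $L$ is $4\mathcal B$ with each $-\log(1-\delta_i^2)$ replaced by $\delta_i^2$, and Jensen's inequality gives
$$L(\theta,\theta')\leqslant4\mathcal B\leqslant2\mathcal K(P_\theta,P_{\theta'}).\tag{1.1}$$
Conversely, $L$ dominates $\mathcal K$ up to a constant when the $\lambda_i$ stay away from $0$ and $\infty$.

When $\Gamma$ is a known multiple of the identity, Birgé and Massart [9] showed that one can select among any countable family of linear spaces at the price of a bias, a dimension $D_m$ and a weight $x_m$. Baraud, Giraud and Huet [4] treated an unknown common variance. Gendre [13], whose paper is our starting point, considered a diagonal $\Gamma$ and models $S_m\times\Sigma_m$ for the mean and the variances jointly. His Kullback oracle inequality requires two independent copies of $Y$, a known bound $\gamma$ on the ratio of the variances, piecewise constant variance models with a matching block structure for the mean, and a small collection. Its variance term is $D_m\log^{1+\epsilon}D_m$.

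We prove that the Birgé–Massart inequality holds for the pair $(s,\Gamma)$ with none of these restrictions, and for non-diagonal matrices:
$$\mathbb E\big[L(\theta_0,\hat\theta)\big]\leqslant C\inf_{m\in\mathcal M}\Big\{\inf_{\theta\in S_m\times\Sigma_m}\mathcal K(P_{\theta_0},P_\theta)+D_m+x_m\Big\}.\tag{1.2}$$
Here $C$ is universal, and $\Sigma_m$ is any linear space of symmetric matrices. Such spaces are the linear covariance models of Anderson [1]. They include heteroscedastic regression, variance components, moving averages and covariance matrices with prescribed zeros.

Several earlier results are close to (1.2).

- The $\rho$-estimators of Baraud, Birgé and Sart [2, 3] need no boundedness assumption. They are built for independent observations, and their bounds on VC classes carry a logarithmic factor. For diagonal matrices, $L$ dominates their loss, which is the sum of the coordinatewise squared Hellinger distances.
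- The arguments used for two-part codes and fractional posteriors [5, 6, 20] apply to dependent data. Their complexity term is a code length or a prior mass, and it is not uniformly bounded over an unbounded model.
- Caron, Dedecker and Michel [11] select the mean under dependent errors, with a penalty that depends on $\Gamma$. The oracle inequality of Verzelen [17] for stationary fields involves the largest eigenvalue of $\Gamma$.
- The Kullback bounds of Verzelen [18] are free of eigenvalue conditions, but they concern Cholesky factors and use many independent copies. The study of the likelihood of linear covariance models in [21] uses more copies than the dimension of the vector.

To our knowledge, (1.2) is new even for a single model.

The proof does not cover the models by balls. It integrates the square root of the likelihood against the Lebesgue measure, and compares this integral with its image under a contraction toward the candidate parameter. The contraction changes volumes by at most $4^{D}$ in dimension $D$. The point is that the two integrands decay at exactly the same polynomial rate when an eigenvalue tends to infinity, so the condition number cancels. Fractional likelihoods are used in [6, 20], comparison with a midpoint is classical for convex classes of densities [8], and shrinking a convex set toward a comparator comes from the analysis of universal portfolios [10].

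Section 2 states the results and section 3 gives examples. Section 4 contains the proofs, and section 5 three technical lemmas.

## 2. Main results

Throughout, $C$ and $c$ denote positive universal constants that may change from line to line, and $|\cdot|$ is the Euclidean norm.

### 2.1. Model collection and estimators

Let $\mathcal M$ be finite or countable. For each $m\in\mathcal M$ we are given a linear subspace $S_m$ of $\mathbb R^n$, a linear space $\Sigma_m$ of symmetric matrices, and a nonempty set
$$\Theta_m\subset\{(t,T)\in S_m\times\Sigma_m:\ T\succ0\}.$$
One may take the whole right-hand side, or add any constraint. We put $D_m=\dim S_m+\dim\Sigma_m\geqslant1$ and choose weights $x_m\geqslant0$ such that $\sum_m e^{-x_m}\leqslant1$.

For $\theta=(t,T)$ and $\omega=(b,B)$, define
$$\Psi_\theta(\omega)=\Big(\frac{3t+b}4,\frac{T+B}2\Big),\qquad \ell_\theta(\omega)=\sqrt{\frac{p_\omega(Y)}{p_\theta(Y)}},\qquad \frac1{g_\theta(\omega)}=\mathbb E_\theta\Big[\frac1{\ell_\theta(\Psi_\theta(\omega))}\Big].$$
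The function $g_\theta$ is deterministic and is computed in section 4.1. It takes its values in $(0,1]$. We also need the residual statistic
$$R_\theta(\omega)=\big|T^{-1/2}(B-T)(B+T)^{-1}(Y-t)\big|^2 .$$
With $a=1/50$, we set
$$F_\theta(\omega)=\Big(\frac{\ell_\theta(\omega)}{g_\theta(\omega)}\Big)^{1+a}e^{aL(\theta,\omega)}+\frac{g_\theta(\omega)}{\ell_\theta(\Psi_\theta(\omega))}+e^{R_\theta(\omega)/4-\Delta(T,B)/2}.$$

For $m,m'\in\mathcal M$ and $j\in\mathbb Z$, let $V_{m,m'}=(S_m+S_{m'})\times(\Sigma_m+\Sigma_{m'})$ and
$$\Omega_{m,m',j}=\{(b,B)\in V_{m,m'}:\ B\succ0,\ |b|^2\leqslant e^j,\ \operatorname{tr}B\leqslant e^j\}.$$
Let $\nu_\theta^{m,m',j}$ be the probability on $\Omega_{m,m',j}$ whose density with respect to the Lebesgue measure of $V_{m,m'}$ is proportional to $g_\theta$. We write $\nu(F)$ for $\int F\,d\nu$, and $z(\theta)=\log(|t|^2+\operatorname{tr}T)$. For $\theta\in\Theta_m$, the criterion is
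$$\mathrm{Crit}(m,\theta)=\big|\log|Y|^2-z(\theta)\big|+\log\Big(1+\sum_{m'\in\mathcal M}\ \sum_{j\geqslant z(\theta)}e^{-x_{m'}-j+z(\theta)}\,\nu_\theta^{m,m',j}(F_\theta)\Big)+D_m+x_m .$$

Fix a countable dense subset $\Theta_m^0$ of each $\Theta_m$, and enumerate the pairs $(m,\theta)$ with $\theta\in\Theta^0_m$. We define $(\hat m,\hat\theta)$ as the first pair whose criterion exceeds the infimum by at most $1$, and we write $\hat\theta=(\hat s,\hat\Gamma)$. The estimator belongs to one of the models and involves no tuning constant.

### 2.2. Risk upper bound

The construction rests on the following inequality, which holds however far $\omega$ is from $\theta$.

**Proposition 1.** *For all $\theta$ and $\omega$, each of the three terms of $F_\theta(\omega)$ has expectation at most $1$ under $P_\theta$.*

In particular, the criterion is finite almost everywhere and $\hat\theta$ is well defined. Our main result is the following.

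**Theorem 2.** *There is a universal constant $C$ such that, for any $n$, any collection of models as above and any $\theta_0=(s,\Gamma)$,*
$$\mathbb E_{\theta_0}\big[L(\theta_0,\hat\theta)\big]\leqslant\mathcal R:=C\inf_{m\in\mathcal M}\Big\{\inf_{\theta\in\Theta_m}\mathcal K(P_{\theta_0},P_\theta)+D_m+x_m\Big\}.\tag{2.1}$$
*Moreover, if $\theta_0\in\Theta_m$, then for any $y>0$,*
$$P_{\theta_0}\big(L(\theta_0,\hat\theta)>C(D_m+x_m+y)\big)\leqslant e^{-y}.\tag{2.2}$$

Under a bound on the ratio of the eigenvalues, as in [13], we return to the Kullback loss.

**Corollary 3.** *Let $\gamma\geqslant1$, and consider $\Gamma$ together with all the covariance matrices of the sets $\Theta_m$.*

*(i) If all their eigenvalues lie in one interval $[\sigma,\gamma\sigma]$, then $\mathbb E_{\theta_0}[\mathcal K(P_{\theta_0},P_{\hat\theta})]\leqslant2\gamma\mathcal R$.*

*(ii) If each of them has condition number at most $\gamma$, and if $\beta\in(0,1)$ satisfies $\mathcal R<\beta n/4$, then $\mathcal K(P_{\theta_0},P_{\hat\theta})\leqslant6\gamma^2\mathcal R/\beta$ with probability at least $1-\beta$.*

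Part (ii) assumes the same ratio bound as [13]. Its conclusion holds in probability rather than in expectation, but it uses one observation, allows any collection and loses no logarithm.

Theorem 2 is a statement about statistical risk only. The constant given by our proof is very large, and we do not claim that $\hat\theta$ can be computed efficiently.

### 2.3. Risk lower bounds

The next result shows that the dimension term, the loss and the bias term in (2.1) cannot be improved in general. The estimators below are not required to belong to the model.

**Proposition 4.**

*(i) Let $S$ be any subspace of $\mathbb R^n$, and $\Sigma$ any linear space of diagonal matrices that contains a positive definite one. The minimax risk for $L$ over $\{(t,T)\in S\times\Sigma:T\succ0\}$ lies between $cD$ and $CD$, where $D=\dim S+\dim\Sigma$.*

*(ii) For $n\geqslant2$, there is a model of dimension $3$ on which, for every estimator $\hat\Gamma$ and every $\kappa>1$,*
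$$\sup_{\theta_0}P_{\theta_0}\big(\Gamma^{-1}\hat\Gamma\text{ has an eigenvalue outside }[1/\kappa,\kappa]\big)=1 .$$

*(iii) For $n$ large enough and every estimator $\hat\Gamma$, there is a centered Gaussian law within Bhattacharyya distance $\log n$ of the model $\{P_{0,\sigma I},\ \sigma>0\}$ under which $\mathbb E[\Delta(\Gamma,\hat\Gamma)]\geqslant cn$.*

By (ii), any loss $\sum_i\psi(\lambda_i)$ with $\psi\geqslant0$ tending to infinity at $0$ and at $\infty$ has infinite minimax risk on a model of dimension $3$. Hence (2.1) is false for $\mathcal K$ and for $\mathcal B$.

By (iii), the bias cannot be measured by $\mathcal B$, nor by $L$. For independent observations, a Hellinger bias is exactly what robust tests provide [3, 7]. That theory therefore does not carry over unchanged to dependent Gaussian vectors.

### 2.4. Convergence rate

We illustrate (2.1) with a regression whose noise is the sum of a heteroscedastic part and a stationary part:
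$$s_i=s_r(i/n),\qquad \Gamma=\operatorname{diag}\big(\sigma_r(i/n)\big)_{i\leqslant n}+\mathcal T(f),\qquad \mathcal T(f)_{ik}=\frac1{2\pi}\int_{-\pi}^{\pi}f(u)\cos((i-k)u)\,du .$$
Here $f\geqslant0$ is even and $2\pi$-periodic.

For $1\leqslant k\leqslant n$, split $\{1,\dots,n\}$ into $k$ intervals of at most $\lceil n/k\rceil$ points. Let $S_k$ be the space of vectors that are constant on these intervals. Let $\Sigma_k$ be spanned by the matrices $\operatorname{diag}(\tau)$, $\tau\in S_k$, and $\mathcal T(h)$, with $h$ an even trigonometric polynomial of degree less than $k$. Take $\Theta_k$ unconstrained and $x_k=k$.

**Proposition 5.** *Suppose that $s_r$, $\sigma_r$ and $f$ are Hölderian with constant $M$ and exponents in $(0,1]$, the smallest exponent being $\alpha$. If $\sigma_r\geqslant\sigma_*>0$, then*
$$\frac1n\,\mathbb E_{\theta_0}\big[L(\theta_0,\hat\theta)\big]\leqslant C\Big(1+\frac{M^2}{\sigma_*}+\frac{M^2}{\sigma_*^2}\Big)n^{-2\alpha/(2\alpha+1)} .$$

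The estimator uses none of $\alpha$, $M$ and $\sigma_*$. When $f=0$ and the ratio of the variances is at most $\gamma$, the proof also applies with $\Theta_k$ restricted to diagonal matrices of condition number at most $\gamma$. Corollary 3 then gives the rate $n^{-2\alpha/(2\alpha+1)}$ in probability for the normalized Kullback loss. The rate obtained in [13], in expectation and from two copies, is $(n/\log^{1+\epsilon}n)^{-2\alpha/(2\alpha+1)}$.

## 3. Examples

**Mixed models.** Let $s$ lie in the span of $p$ given covariates, and let $\Gamma=\sigma_0I+\sum_{l=1}^q\sigma_lZ_lZ_l^\top$ for given matrices $Z_l$. With this single model, the risk is at most $C(p+q+1)$. This holds for every design, whether crossed, nested or unbalanced, and for all values of the variance components.

If $p+q\geqslant2$, we can also take one model for each subset of the $p+q$ effects, with weight $1+k\log(p+q)$ for a subset of size $k$. When only $k$ effects are present, the risk is then at most $C(1+k\log(p+q))$.

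**Structured covariance matrices from few copies.** Suppose we observe $N$ independent centered Gaussian vectors of $\mathbb R^p$, whose covariance $\Gamma_0$ belongs to a linear space of dimension $D$. Stacking them gives $\Gamma=I_N\otimes\Gamma_0$, so that
$$\mathbb E\big[\Delta(\Gamma_0,\hat\Gamma_0)\big]\leqslant CD/N\qquad\text{for every }N\geqslant1 .$$
If $N\geqslant C(D+y)$, then (2.2) and (4.9) below show that the Kullback loss for one copy is at most $C(D+y)/N$ with probability at least $1-e^{-y}$.

If instead $\Gamma_0$ has $k$ nonzero entries above the diagonal, at unknown positions, the weights $1+2k\log p$ give $\mathbb E[\Delta(\Gamma_0,\hat\Gamma_0)]\leqslant C(p+k\log p)/N$. None of these bounds depends on the spectrum of $\Gamma_0$.

## 4. Proofs

We use the entropy inequality [15]: for two probabilities $P,Q$ and a variable $Z\geqslant0$,
$$\mathbb E_P[Z]\leqslant\mathcal K(P,Q)+\log\mathbb E_Q[e^Z].\tag{4.1}$$

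### 4.1. Proof of proposition 1

By affine invariance, we may assume that $\theta=(0,I)$ and $B=\operatorname{diag}(\lambda_i)$. All the expectations then factorize over the coordinates. We consider one coordinate, with parameters $(b,\lambda)$, and put $\mu=(1+\lambda)/2$ and $\delta=(\lambda-1)/(\lambda+1)$.

When $\alpha+(1-\alpha)\lambda>0$, a Gaussian integration gives
$$M_\alpha(b,\lambda):=\int p_{0,1}^{1-\alpha}p_{b,\lambda}^{\alpha}=\frac{\lambda^{(1-\alpha)/2}}{\sqrt{\alpha+(1-\alpha)\lambda}}\exp\Big(-\frac{\alpha(1-\alpha)b^2}{2(\alpha+(1-\alpha)\lambda)}\Big).$$
The factor of $1/g_\theta$ is
$$M_{-1/2}(b/4,\mu)=\mu^{1/4}\Big(1+\frac\delta2\Big)^{-1/2}\exp\Big(\frac{3b^2}{32(1+3\lambda)}\Big).$$
It is finite, and it is at least $1$ by Jensen's inequality.

Take $\alpha=(1+a)/2$. The factor of $\mathbb E_\theta[(\ell_\theta/g_\theta)^{1+a}]$ is $M_\alpha(b,\lambda)M_{-1/2}(b/4,\mu)^{1+a}$. Since $\lambda=\mu(1+\delta)$ and $\alpha+(1-\alpha)\lambda=\mu(1-a\delta)$, the powers of $\mu$ cancel. The part that does not involve $b$ is therefore
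$$\frac{(1+\delta)^{(1-a)/4}}{(1-a\delta)^{1/2}(1+\delta/2)^{(1+a)/2}}=\Big(1-\frac{\delta^2}{(2+\delta)^2}\Big)^{(1-a)/4}\Big(1+\frac\delta2\Big)^{-a}(1-a\delta)^{-1/2}.$$
We have $|\delta|<1$, and $-\log(1+x)\leqslant-x+x^2$ for $x\geqslant-1/2$. So the logarithm of this part is at most
$$\Big(-\frac{1-a}{36}+\frac a4+\frac{a^2}2\Big)\delta^2\leqslant-a\delta^2 .$$
As $\alpha+(1-\alpha)\lambda\leqslant\alpha(1+\lambda)$, the exponent that involves $b$ is at most
$$\Big(-\frac{1-a}4+\frac{3(1+a)}{32}\Big)\frac{b^2}{1+\lambda}\leqslant-\frac{ab^2}{1+\lambda}.$$
Multiplying over the coordinates gives $\mathbb E_\theta[(\ell_\theta/g_\theta)^{1+a}]\leqslant e^{-aL(\theta,\omega)}$, which is the first claim.

The second term has expectation $1$ by the definition of $g_\theta$. Finally, $R_\theta(\omega)=\sum_i\delta_i^2Y_i^2$, so
$$\mathbb E_\theta\big[e^{R_\theta(\omega)/4}\big]=\prod_i(1-\delta_i^2/2)^{-1/2}\leqslant e^{\Delta(I,B)/2}.\qquad\square$$

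### 4.2. Proof of theorem 2

The proof has three steps. We first show that two parameters with a small criterion are close to a common point $\omega$, whose covariance dominates both of theirs. This controls $\Delta$. The term $A$ satisfies no triangle inequality, so the second step treats it separately. The third step puts the bounds together.

In the first two steps, we fix $\Omega=\Omega_{m,m',j}$ and drop the indices. We write $V=S\times\Sigma$ for the space $V_{m,m'}$, and $D$ for its dimension.

**Step 1: a common point.** This step is deterministic, the value of $Y$ being fixed. Let $\Pi$ be the probability on $\Omega$ with density proportional to $\sqrt{p_\omega(Y)}$. It is well defined as soon as $\nu_\theta(F_\theta)<\infty$ for some $\theta$, and it does not depend on $\theta$. For $\theta\in\Omega$, the map $\Psi_\theta$ is affine and injective, sends $\Omega$ into $\Omega$, and has Jacobian at least $4^{-D}$.

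**Lemma 6.** *Let $\theta\in\Omega$ and $u\geqslant D$ be such that $\nu_\theta(F_\theta)\leqslant e^u$.*

*(i) If $\varphi\geqslant0$ and $\nu_\theta(\varphi)\leqslant e^u$, then $\Pi(\varphi>e^{360u})\leqslant e^{-3u}$.*

*(ii) Outside a set of $\Pi$-measure at most $2e^{-3u}$, we have $L(\theta,\omega)+R_\theta(\omega)\leqslant Cu$.*

*(iii) If $U\subset\Omega$ and $\Pi(U)\geqslant e^{-u}$, then $\Pi(\Psi_\theta(U))\geqslant e^{-724u}$.*

*Proof.* We drop the index $\theta$ and put $r=\ell/g$, so that $d\Pi/d\nu=r/\nu(r)$. A change of variables gives $\int_\Omega\ell\geqslant4^{-D}\int_\Omega\ell\circ\Psi$. By Jensen's inequality,
$$\nu(r)\geqslant4^{-D}\,\nu\Big(\frac{\ell\circ\Psi}g\Big)\geqslant\frac{4^{-D}}{\nu(g/(\ell\circ\Psi))}\geqslant e^{-3u}.$$
Hence $d\Pi/d\nu\leqslant e^{3u}r$. Since $\nu(r^{1+a})\leqslant e^u$, Hölder's inequality gives, for any measurable $U$,
$$\Pi(U)\leqslant e^{4u}\,\nu(U)^{1/51}.$$
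Markov's inequality gives $\nu(\varphi>e^{360u})\leqslant e^{-359u}$, and (i) follows.

Say that $\omega$ is *regular* if $F(\omega)\leqslant e^{360u}$ and $r(\omega)\geqslant e^{-6u}$. By (i) and the bound on $d\Pi/d\nu$, the points that are not regular have $\Pi$-measure at most $2e^{-3u}$. At a regular point, the first term of $F$ gives $aL\leqslant367u$, and then the third term gives $R\leqslant Cu$. This proves (ii).

At a regular point, the first two terms of $F$ also give
$$\ell\circ\Psi\geqslant e^{-360u}g\geqslant e^{-720u}\ell .$$
If $\Pi(U)\geqslant e^{-u}$, the regular points of $U$ have measure at least $e^{-u}-2e^{-3u}\geqslant e^{-2u}$. A change of variables yields $\Pi(\Psi(U))\geqslant4^{-D}e^{-722u}$, which proves (iii). $\square$

**Lemma 7.** *Let $\theta=(t,T)$ and $\theta'=(t',T')$ belong to $\Omega$, and let $\varphi\geqslant0$. Suppose that $u\geqslant D$ and that $\nu_\theta(F_\theta)$, $\nu_{\theta'}(F_{\theta'})$ and $\nu_\theta(\varphi)$ are at most $e^u$. Then there is $\omega=(b,B)\in\Omega$ such that*
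$$T\preceq2B,\qquad T'\preceq4B,\qquad L(\theta,\omega)+L(\theta',\omega)+R_{\theta'}(\omega)\leqslant Cu,\qquad\varphi(\omega)\leqslant e^{Cu}.$$

*Proof.* Let $U=\Psi_\theta(\Psi_{\theta'}(\Omega))$. Every point of $U$ satisfies $B\succeq T/2+T'/4$. Apply lemma 6 (iii) to $\theta'$ at level $u$, and then to $\theta$ at level $724u$. We obtain $\Pi(U)\geqslant e^{-u'}$ with $u'=724^2u$.

By (i) and (ii) at level $u'$, the remaining inequalities hold outside a set of measure at most $5e^{-3u'}<e^{-u'}$. They therefore hold at some point of $U$. $\square$

**Step 2: the mean.** Fix $\theta=(t,T)\in\Theta_m^0$ and put $K=\mathcal K(P_{\theta_0},P_\theta)$. In coordinates where $T=I$ and $\Gamma=\operatorname{diag}(\gamma_i)$, define $\Gamma_-=\operatorname{diag}(\gamma_i\wedge1)$, and let $\theta_-=(s,\Gamma_-)$. The formula for $\mathcal K$ and (1.1) give
$$\Gamma_-\preceq\Gamma,\qquad\Gamma_-\preceq T,\qquad\mathcal K(P_{\theta_0},P_{\theta_-})\leqslant K,\qquad\Delta(\Gamma_-,T)\leqslant\Delta(\Gamma,T)\leqslant2K .\tag{4.2}$$

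Let $\omega=(b,B)$ satisfy $T\preceq2B$, and put
$$G=B^{-1/2}\Gamma_-B^{-1/2}\preceq2I,\qquad\eta=B^{-1/2}(Y-s).$$
Let $W$ be the span of the eigenvectors of $G$ with eigenvalue at most $1/2$, and let $\pi_W$ be the orthogonal projection on $W$. Note that $\dim W\leqslant9\Delta(\Gamma_-,B)$. We introduce the symmetric cone
$$\mathcal H=\{B^{-1/2}HB^{-1/2}w:\ H\in\Sigma,\ w\in W\}$$
and the variable
$$N(\omega)=|G^{-1/2}\pi_W\eta|+\sup_{h\in\mathcal H,\ |h|\leqslant1}\langle h,\eta\rangle .$$

**Lemma 8.** *For a universal constant $C_0$, the function*
$$\varphi(\omega)=\mathbf 1_{T\preceq2B}\,\exp\big(N(\omega)^2/72-C_0(D+\Delta(\Gamma_-,B))\big)$$
*satisfies $\mathbb E_{\theta_-}[\varphi(\omega)]\leqslant1$ for every $\omega$.*

*Proof.* Under $P_{\theta_-}$, we have $\eta=G^{1/2}\xi$ with $\xi$ standard Gaussian. The first term of $N$ is $|\pi_W\xi|$, and $N$ is a $3$-Lipschitz function of $\xi$. By lemma 11,
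$$(\mathbb EN)^2\leqslant C(D+\dim W)\leqslant C(D+\Delta(\Gamma_-,B)).$$
Gaussian concentration [15] gives $P(N-\mathbb EN>x)\leqslant e^{-x^2/18}$, whence $\mathbb E\exp((N-\mathbb EN)_+^2/36)\leqslant2$. We conclude with $N^2\leqslant2(\mathbb EN)^2+2(N-\mathbb EN)_+^2$. $\square$

**Lemma 9.** *Let $\theta'=(t',T')$ with $T'\in\Sigma$. If $T\preceq2B$ and $T'\preceq4B$, then*
$$\sqrt{A(\theta_0,\theta')}\leqslant8\,|B^{-1/2}(t'-s)|+25\sqrt{R_{\theta'}(\omega)}+10\,N(\omega).$$

*Proof.* Put
$$G'=B^{-1/2}T'B^{-1/2}\preceq4I,\qquad J=I-G',\qquad\eta'=B^{-1/2}(Y-t'),\qquad v=\eta-\eta'=B^{-1/2}(t'-s).$$
By affine invariance, $R:=R_{\theta'}(\omega)$ equals $|G'^{-1/2}(I+G')^{-1}J\eta'|^2$. Thus
$$|G'^{-1/2}J\eta'|\leqslant5\sqrt R,\qquad|J\eta|\leqslant|J\eta'|+|Jv|\leqslant10\sqrt R+3|v| .\tag{4.3}$$

Since $\Gamma_-\preceq\Gamma$, we have $A(\theta_0,\theta')\leqslant v^\top(G+G')^{-1}v$. It is therefore enough to bound $\langle w,v\rangle$ when $w^\top(G+G')w\leqslant1$. Write $w_1=\pi_Ww$ and $w_2=w-w_1$. Then
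$$|G'^{1/2}w|\leqslant1,\qquad|G'w|\leqslant2,\qquad|G^{1/2}w_1|\leqslant1,\qquad|w_2|\leqslant2,\qquad|G'w_1|\leqslant|G'w|+4|w_2|\leqslant10 .$$
We use the identity
$$\langle w,v\rangle=\langle G'w,v\rangle-\langle w,J\eta'\rangle+\langle w_2,J\eta\rangle+\langle w_1,\eta\rangle-\langle G'w_1,\eta\rangle .$$
By (4.3), the first three terms are at most $2|v|$, $5\sqrt R$ and $20\sqrt R+6|v|$ respectively. The fourth is at most $|G^{-1/2}\pi_W\eta|$. Since $G'w_1\in\mathcal H$, the fifth is at most ten times the supremum in the definition of $N$. $\square$

**Step 3: conclusion.** We keep $m$ and $\theta\in\Theta_m^0$ fixed. Let $\varphi_{m'}$ be the function of lemma 8 for the space $V_{m,m'}$, and define
$$Z=\mathrm{Crit}(m,\theta)-D_m-x_m,\qquad Z_-=\log\Big(1+\sum_{m'}\sum_{j\geqslant z(\theta)}e^{-x_{m'}-j+z(\theta)}\,\nu_\theta^{m,m',j}(\varphi_{m'})\Big).$$
The coefficients in these sums add up to at most $e/(e-1)$, and the measures $\nu_\theta^{m,m',j}$ are deterministic. By proposition 1 and Fubini's theorem, the exponential of the second term of the criterion has expectation at most $6$ under $P_\theta$. Lemma 12 and the Cauchy–Schwarz inequality then give the first bound below, and lemma 8 gives the second:
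$$\mathbb E_\theta\big[e^{Z/8}\big]\leqslant3,\qquad\mathbb E_{\theta_-}\big[e^{Z_-}\big]\leqslant3 .\tag{4.4}$$

Let $u_0=D_m+x_m+Z+Z_-+1$. Both $\mathrm{Crit}(m,\theta)$ and $\mathrm{Crit}(\hat m,\hat\theta)$ are at most $u_0$, and all their terms are nonnegative. Hence $D_m$, $D_{\hat m}$, $x_m$ and $x_{\hat m}$ are at most $u_0$, and $|z(\theta)-z(\hat\theta)|\leqslant2u_0$.

Take $j=\lceil z(\theta)\vee z(\hat\theta)\rceil$. The set $\Omega=\Omega_{m,\hat m,j}=\Omega_{\hat m,m,j}$ contains both $\theta$ and $\hat\theta$, and $j$ exceeds $z(\theta)$ and $z(\hat\theta)$ by at most $3u_0$. Keeping a single term in each of the three sums, we get on this set
$$\nu_\theta(F_\theta)\leqslant e^{5u_0},\qquad\nu_{\hat\theta}(F_{\hat\theta})\leqslant e^{5u_0},\qquad\nu_\theta(\varphi_{\hat m})\leqslant e^{5u_0}.$$
Let $\omega=(b,B)$ be the point given by lemma 7 with $\theta'=\hat\theta$ and $u=5u_0$. Lemma 10 and (4.2) give
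$$\Delta(\Gamma,\hat\Gamma)\leqslant4\Delta(\Gamma,T)+16\Delta(T,B)+16\Delta(B,\hat\Gamma)\leqslant C(K+u_0).\tag{4.5}$$
In the same way, $\Delta(\Gamma_-,B)\leqslant C(K+u_0)$. The bound on $\varphi_{\hat m}(\omega)$ thus implies
$$N(\omega)^2\leqslant C(K+u_0).\tag{4.6}$$
Next, write $\hat s-s=(\hat s-b)+(b-t)+(t-s)$. Since $\hat\Gamma+B\preceq5B$, $T+B\preceq3B$ and $T\preceq2B$,
$$|B^{-1/2}(\hat s-s)|^2\leqslant3\big(5A(\hat\theta,\omega)+3A(\theta,\omega)+4K\big)\leqslant C(K+u_0).\tag{4.7}$$
We insert (4.6), (4.7) and $R_{\hat\theta}(\omega)\leqslant Cu_0$ in lemma 9, and add (4.5). For almost every value of $Y$, we obtain
$$L(\theta_0,\hat\theta)\leqslant C\,(K+D_m+x_m+Z+Z_-).\tag{4.8}$$

By (4.1), (4.2) and (4.4), we have $\mathbb E_{\theta_0}[Z]\leqslant8(K+\log3)$ and $\mathbb E_{\theta_0}[Z_-]\leqslant K+\log3$. Taking expectations in (4.8), and then the infimum over $\theta\in\Theta_m^0$ and over $m$, proves (2.1), because $K$ is continuous in $\theta$.

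If $\theta_0\in\Theta_m^0$, take $\theta=\theta_0$. Then $K=0$ and $\theta_-=\theta_0$, and (4.4) gives $\mathbb E_{\theta_0}[e^{(Z+Z_-)/16}]\leqslant3$. So (2.2) follows from (4.8) and Markov's inequality. For a general $\theta_0\in\Theta_m$, take a sequence $\theta_k\in\Theta_m^0$ converging to $\theta_0$. Then $P_{\theta_k}\to P_{\theta_0}$ in total variation and $L(\theta_k,\hat\theta)\to L(\theta_0,\hat\theta)$ pointwise, so (2.2) passes to the limit by Fatou's lemma. $\square$

### 4.3. Proof of corollary 3

Suppose that the eigenvalues $\lambda_i$ of $\Gamma^{-1}\hat\Gamma$ lie in $[1/\kappa,\kappa]$. Then $\Gamma+\hat\Gamma\preceq(1+\kappa)\hat\Gamma$, and
$$\phi(\lambda_i)\leqslant\phi(\lambda_i)+\phi(1/\lambda_i)=\frac{(\lambda_i-1)^2}{\lambda_i}\leqslant4\kappa\delta_i^2 .$$
Therefore
$$\mathcal K(P_{\theta_0},P_{\hat\theta})\leqslant2\kappa\,L(\theta_0,\hat\theta).\tag{4.9}$$
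Part (i) follows with $\kappa=\gamma$.

For (ii), Markov's inequality gives $L\leqslant\mathcal R/\beta<n/4$ with probability at least $1-\beta$. On this event, some $\lambda_i$ belongs to $(1/3,3)$. The ratio of any two of the $\lambda_i$ is at most $\gamma^2$, so (4.9) applies with $\kappa=3\gamma^2$. $\square$

### 4.4. Proof of proposition 4

**(i)** The upper bound is theorem 2. For the lower bound, we rescale the coordinates so that $I\in\Sigma$, and we treat the two dimensions separately.

Let $d=\dim S$. Take $\Gamma=I$ and let $s$ be a standard Gaussian vector of $S$. Its posterior covariance is $\pi_S/2$, where $\pi_S$ is the orthogonal projection on $S$. Put $U=(\hat\Gamma-I)(\hat\Gamma+I)^{-1}$, so that $(I+\hat\Gamma)^{-1}=(I-U)/2$ and $\Delta=\Delta(I,\hat\Gamma)=\operatorname{tr}U^2$. The posterior expected loss is at least
$$\tfrac14\operatorname{tr}\big(\pi_S(I-U)\big)+\Delta\geqslant\tfrac14\big(d-\sqrt{d\Delta}\big)+\Delta\geqslant d/8 .$$

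Now let $k=\dim\Sigma$, and identify $\Sigma$ with a subspace of $\mathbb R^n$. Let $h$ be a standard Gaussian vector of $\Sigma$. The variances $v_i\leqslant1$ of its coordinates add up to $k$. By Šidák's inequality [16],
$$P\big(\max_i|h_i|\leqslant1\big)\geqslant\prod_iP(|h_i|\leqslant1)\geqslant\prod_ie^{-2v_i}=e^{-2k}.$$
We condition $h$ on this event, and take $s=0$ and $\Gamma_h=I+\operatorname{diag}(h)/2$. Polar coordinates show that $\mathbb E|h|^2\leqslant k$ still holds. Moreover,
$$\mathcal K(P_{0,\Gamma_h},P_{0,I})\leqslant|h|^2/8,\qquad\Delta(\Gamma_h,\Gamma_{h'})\geqslant|h-h'|^2/36 .$$

By lemma 10, for any fixed matrix $T$, the set $\{h:\Delta(\Gamma_h,T)\leqslant ck\}$ lies in a ball of squared radius $288ck$. Its prior mass is thus at most $e^{2k}(288ec)^{k/2}$, which is at most $e^{-2k}$ for $c$ small. Apply (4.1) to the joint law of $(h,Y)$ and to the product of the prior with $P_{0,I}$, taking for $Z$ the indicator of $\{\Delta(\Gamma_h,\hat\Gamma)\leqslant ck\}$ multiplied by $2k$. This event then has probability at most $(k/8+\log2)/(2k)<1/2$, so the risk is at least $ck/2$.

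**(ii)** Take $s=(s_1,0,\dots,0)$ and $\Gamma=\operatorname{diag}(\sigma_1,\sigma_2,\dots,\sigma_2)$. Fix $\sigma_2=1$, an integer $q$ and $M>(2\kappa^2)^q$. For $1\leqslant i\leqslant q$, let $\sigma_1=(2\kappa^2)^i$ and draw $s_1$ from $\mathcal N(0,M-\sigma_1)$. The marginal law of $Y$ does not depend on $i$.

If all the eigenvalues of $\Gamma^{-1}\hat\Gamma$ lie in $[1/\kappa,\kappa]$, then $\hat\Gamma_{11}\in[\sigma_1/\kappa,\kappa\sigma_1]$. These $q$ intervals are disjoint, so one of them contains $\hat\Gamma_{11}$ with probability at most $1/q$. It remains to let $q\to\infty$.

**(iii)** Let $Q_1$ be the mixture of the centered Gaussian laws with covariance $I+nvv^\top$, where $v$ is uniform on the unit sphere. Each of these laws is within Bhattacharyya distance $\log n$ of $P_{0,I}$. Let $Q_2$ be the mixture of the laws $P_{0,\sigma I}$, where $\sigma$ is distributed as $1+\chi_1^2$.

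Both mixtures are rotation invariant. Under them, $|Y|^2/n$ is distributed respectively as
$$\frac{\chi^2_{n-1}}n+\frac{n+1}n\chi_1^2\qquad\text{and}\qquad\frac{\chi_n^2}n(1+\chi_1^2),$$
with independent $\chi^2$ variables. Both laws converge in total variation to that of $1+\chi_1^2$, by continuity of translations and dilations in $L^1$. Hence the total variation distance between $Q_1$ and $Q_2$ tends to $0$.

Let $E=\{\Delta(I,\hat\Gamma)\leqslant n/32\}$. Since $P(\sigma\geqslant3)>0.15$,
$$Q_1(E^c)+Q_2(E,\ \sigma\geqslant3)\geqslant0.15-o(1).$$
By lemma 10, we have $\Delta(I+nvv^\top,\hat\Gamma)\geqslant n/128-1$ on $E^c$, and $\Delta(\sigma I,\hat\Gamma)\geqslant n/16-n/32$ on $E\cap\{\sigma\geqslant3\}$. One of the two Bayes risks is therefore at least $cn$. $\square$

### 4.5. Proof of proposition 5

Let $t$ and $\tau$ be obtained by averaging $s$ and $(\sigma_r(i/n))_i$ over each of the $k$ intervals. Each coordinate changes by at most $Mk^{-\alpha}$. Convolution of $f$ with Jackson's kernel [12] gives an even trigonometric polynomial $h\geqslant0$, of degree less than $k$, with $\|f-h\|_\infty\leqslant CMk^{-\alpha}$.

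Put $T=\operatorname{diag}(\tau)+\mathcal T(h)$. Both $T$ and $\Gamma$ dominate $\sigma_*I$, and $T-\Gamma$ has operator norm at most $CMk^{-\alpha}$. Using $\phi(\lambda)\leqslant(\lambda-1)^2/\lambda$, we get
$$2\mathcal K(P_{s,\Gamma},P_{t,T})\leqslant\frac{|s-t|^2}{\sigma_*}+\operatorname{tr}\big(T^{-1}(T-\Gamma)\Gamma^{-1}(T-\Gamma)\big)\leqslant Cn\Big(\frac{M^2}{\sigma_*}+\frac{M^2}{\sigma_*^2}\Big)k^{-2\alpha}.$$
Since $D_k+x_k\leqslant4k$, the result follows from (2.1) with $k=\lceil n^{1/(2\alpha+1)}\rceil$. $\square$

## 5. Technical results

**Lemma 10.** *For positive definite matrices $T_1,T_2,T_3$,*
$$\Delta(T_1,T_3)\leqslant4\Delta(T_1,T_2)+4\Delta(T_2,T_3).$$

*Proof.* Let $\lambda_i$, $\lambda_i'$ and $\lambda_i''$ be the eigenvalues of $T_1^{-1}T_2$, $T_2^{-1}T_3$ and $T_1^{-1}T_3$, in decreasing order. The inequalities $x^\top T_2x\leqslant\lambda_i\,x^\top T_1x$ and $x^\top T_3x\leqslant\lambda_i'\,x^\top T_2x$ hold together on a subspace of codimension at most $2i-2$. The Courant–Fischer formula then gives $\lambda''_{2i-1}\leqslant\lambda_i\lambda_i'$.

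The function $\tau(\lambda)=\big(\frac{\lambda-1}{\lambda+1}\big)_+=\tanh\big(\frac12(\log\lambda)_+\big)$ is nondecreasing and satisfies $\tau(\lambda\lambda')\leqslant\tau(\lambda)+\tau(\lambda')$. Therefore
$$\sum_i\tau(\lambda_i'')^2\leqslant2\sum_{2i-1\leqslant n}\tau(\lambda''_{2i-1})^2\leqslant4\sum_i\tau(\lambda_i)^2+4\sum_i\tau(\lambda_i')^2 .$$
Reversing the order of the three matrices gives the same bound for the eigenvalues smaller than $1$. $\square$

**Lemma 11.** *Let $\Sigma$ be a linear space of $n\times n$ matrices, $W$ a subspace of $\mathbb R^n$, and $k=\dim\Sigma+\dim W\geqslant1$. Let $\mathcal H=\{Hw:\ H\in\Sigma,\ w\in W\}$. If $\eta$ is a centered Gaussian vector whose covariance is at most $2I$, then*
$$\mathbb E\Big[\sup_{h\in\mathcal H,\ |h|\leqslant1}\langle h,\eta\rangle\Big]\leqslant C\sqrt k .$$

*Proof.* We follow Dudley's sampling argument for packing numbers [14]. Let $0<\varepsilon\leqslant1$, and let $h_1,\dots,h_M$, with $M\geqslant2$, be points of $\mathcal H$ in the unit ball at mutual distances at least $\varepsilon$.

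For $i\neq i'$, the vectors $(h_i,1)$ and $(h_{i'},1)$ have norm at most $\sqrt2$ and span a parallelogram of area at least $\varepsilon$. Their angle is thus at least $\varepsilon/2$. A uniformly random hyperplane of $\mathbb R^{n+1}$ through the origin separates them with probability at least $\varepsilon/(2\pi)$. By a union bound, there are $q=\lceil4\pi\varepsilon^{-1}\log M\rceil$ affine functions on $\mathbb R^n$ that vanish at no $h_i$ and whose signs distinguish all the $h_i$.

Composed with $(H,w)\mapsto Hw$, these functions are polynomials of degree at most $2$ in $k$ real variables. Warren's theorem [19] states that $q\geqslant k$ such polynomials take at most $(8eq/k)^k$ sign patterns without zeros. Thus $M\leqslant2^k\vee(8eq/k)^k$.

With $y=k^{-1}\log M$, this gives $e^y\leqslant8e(4\pi y/\varepsilon+1)$, whence $\log M\leqslant Ck\log(2/\varepsilon)$. By Dudley's entropy bound [15], the expectation is at most $C\int_0^1\sqrt{k\log(2/\varepsilon)}\,d\varepsilon\leqslant C\sqrt k$. $\square$

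**Lemma 12.** *For every $\theta$, we have $\mathbb E_\theta\big[\exp\big(\tfrac14\big|\log|Y|^2-z(\theta)\big|\big)\big]\leqslant4$.*

*Proof.* Let $X=e^{-z(\theta)}|Y|^2$. Its mean is $1$, so $\mathbb E[X^{1/4}]\leqslant1$. After a rotation, we may assume that $T=\operatorname{diag}(\sigma_i)$. For $\lambda>0$, the inequality $e^{-x}\leqslant(1+2x)^{-1/2}$, valid for $x\geqslant0$, gives
$$\mathbb E\big[e^{-\lambda|Y|^2}\big]=\prod_i\frac{e^{-\lambda t_i^2/(1+2\lambda\sigma_i)}}{\sqrt{1+2\lambda\sigma_i}}\leqslant\prod_i\big(1+2\lambda(\sigma_i+t_i^2)\big)^{-1/2}\leqslant\big(1+2\lambda e^{z(\theta)}\big)^{-1/2}.$$
Taking $\lambda=e^{-z(\theta)}/\varepsilon$ in Markov's inequality yields $P(X\leqslant\varepsilon)\leqslant2\sqrt\varepsilon$. Hence $\mathbb E[X^{-1/4}]\leqslant1+\int_1^\infty2y^{-2}\,dy=3$, and the result follows by adding the two bounds. $\square$

## References

[1] Anderson, T. W. (1973). Asymptotically efficient estimation of covariance matrices with linear structure. *Ann. Statist.* **1** 135–141.

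[2] Baraud, Y. and Birgé, L. (2018). Rho-estimators revisited: general theory and applications. *Ann. Statist.* **46** 3767–3804.

[3] Baraud, Y., Birgé, L. and Sart, M. (2017). A new method for estimation and model selection: $\rho$-estimation. *Invent. Math.* **207** 425–517.

[4] Baraud, Y., Giraud, C. and Huet, S. (2009). Gaussian model selection with an unknown variance. *Ann. Statist.* **37** 630–672.

[5] Barron, A. and Cover, T. (1991). Minimum complexity density estimation. *IEEE Trans. Inform. Theory* **37** 1034–1054.

[6] Bhattacharya, A., Pati, D. and Yang, Y. (2019). Bayesian fractional posteriors. *Ann. Statist.* **47** 39–66.

[7] Birgé, L. (2006). Model selection via testing: an alternative to (penalized) maximum likelihood estimators. *Ann. Inst. H. Poincaré Probab. Statist.* **42** 273–325.

[8] Birgé, L. and Massart, P. (1993). Rates of convergence for minimum contrast estimators. *Probab. Theory Related Fields* **97** 113–150.

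[9] Birgé, L. and Massart, P. (2001). Gaussian model selection. *J. Eur. Math. Soc.* **3** 203–268.

[10] Blum, A. and Kalai, A. (1999). Universal portfolios with and without transaction costs. *Machine Learning* **35** 193–205.

[11] Caron, E., Dedecker, J. and Michel, B. (2020). Gaussian linear model selection in a dependent context. arXiv:2005.01058.

[12] DeVore, R. and Lorentz, G. (1993). *Constructive Approximation*. Springer.

[13] Gendre, X. (2008). Simultaneous estimation of the mean and the variance in heteroscedastic Gaussian regression. *Electron. J. Statist.* **2** 1345–1372.

[14] Dudley, R. M. (1978). Central limit theorems for empirical measures. *Ann. Probab.* **6** 899–929.

[15] Massart, P. (2007). *Concentration Inequalities and Model Selection*. Lecture Notes in Mathematics **1896**. Springer.

[16] Šidák, Z. (1967). Rectangular confidence regions for the means of multivariate normal distributions. *J. Amer. Statist. Assoc.* **62** 626–633.

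[17] Verzelen, N. (2009). Adaptive estimation of stationary Gaussian fields. arXiv:0901.2212.

[18] Verzelen, N. (2010). Adaptive estimation of covariance matrices via Cholesky decomposition. arXiv:1010.1445.

[19] Warren, H. E. (1968). Lower bounds for approximation by nonlinear manifolds. *Trans. Amer. Math. Soc.* **133** 167–178.

[20] Zhang, T. (2006). From $\varepsilon$-entropy to KL-entropy: analysis of minimum information complexity density estimation. *Ann. Statist.* **34** 2180–2210.

[21] Zwiernik, P., Uhler, C. and Richards, D. (2017). Maximum likelihood estimation for linear Gaussian covariance models. *J. R. Stat. Soc. Ser. B* **79** 1269–1292.
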